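\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Prob}{\operatorname{Prob}}

\title[The Schwarz lemma and densities of states]{The Schwarz lemma and optimal H\"older exponents for the L\'evy distance of densities of states}
\author{Claude}
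\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mai proved that the density of states of the Dyson equation is H\"older continuous for the L\'evy distance, with exponent $1/3$ in the offset and $1/5$ in the covariance map, provided that this map is $2$-positive. We give a short proof which consists of one application of the Schwarz lemma and one integral over a semicircle. It works for all positive maps, recovers Mai's constants, and raises the exponents to $1/2$ and $1/3$, which are optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The limiting eigenvalue distribution of many band and block random matrices is that of an operator-valued semicircular element \cite{Shl1996}, and it can be computed from a quadratic equation in a $C^\ast$-algebra \cite{HRFS2007}. This equation, known as the Dyson equation, needs only a positive map as input. It therefore defines a probability measure even when no semicircular element stands behind it \cite{AEK2020,Mai2022}. Our subject is the dependence of this measure on the coefficients of the equation.

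Let $(B,\phi)$ be a $C^\ast$-probability space, that is, a unital $C^\ast$-algebra with a state. Write $B_\sa$ for its selfadjoint part and $\P(B)$ for the set of positive linear maps $B\to B$. Such maps are bounded, and we compare them in operator norm. Put
$$\bH^\pm(B):=\{b\in B \mid \pm\Im(b)\geq\epsilon\1 \text{ for some } \epsilon>0\}.$$
For $\eta\in\P(B)$ and $b\in\bH^+(B)$, the \emph{Dyson equation}
\begin{equation}\label{eq:Dyson}
bw=\1+\eta(w)w
\end{equation}
has exactly one solution $w=G_\eta(b)$ in $\bH^-(B)$. The \emph{density of states} of a \emph{data pair} $\rho=(b_0,\eta)\in B_\sa\times\P(B)$ is the probability measure $\mu_\rho$ on $\R$ given by
\begin{equation}\label{eq:dos}
\int_\R\frac{d\mu_\rho(t)}{z-t}=\phi\big(G_\eta(z\1-b_0)\big)\qquad\text{for } z\in\C^+.
\end{equation}

Let $L$ denote the L\'evy distance. The main theorem of Mai's paper \cite[Theorem 1.1]{Mai2022} asserts, for $b_0,b_{0,0},b_{0,1}\in B_\sa$ and \emph{$2$-positive} maps $\eta,\eta_0,\eta_1$, that
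\begin{equation}\label{eq:Mai}
\begin{aligned}
L(\mu_{(b_{0,1},\eta)},\mu_{(b_{0,0},\eta)})&\leq c_1\|b_{0,1}-b_{0,0}\|^{1/3}, &\qquad c_1&:=3\big(\tfrac1\pi\big)^{1/3},\\
L(\mu_{(b_0,\eta_1)},\mu_{(b_0,\eta_0)})&\leq c_2\|\eta_1-\eta_0\|^{1/5}, & c_2&:=5\big(\tfrac1{4\pi}\big)^{2/5},
\end{aligned}
\end{equation}
and hence that $\rho\mapsto\mu_\rho$ is uniformly continuous on such data pairs. We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $(B,\phi)$ be a $C^\ast$-probability space.
\begin{enumerate}
\item For all $\eta\in\P(B)$ and $b_{0,0},b_{0,1}\in B_\sa$,
$$L(\mu_{(b_{0,1},\eta)},\mu_{(b_{0,0},\eta)})\leq\big(6\,\|b_{0,1}-b_{0,0}\|\big)^{1/2}.$$
\item For all $b_0\in B_\sa$ and $\eta_0,\eta_1\in\P(B)$,
$$L(\mu_{(b_0,\eta_1)},\mu_{(b_0,\eta_0)})\leq\big(15\,\|\eta_1-\eta_0\|\big)^{1/3}.$$
\end{enumerate}
Consequently, the bounds \eqref{eq:Mai} hold for all positive maps, and $\rho\mapsto\mu_\rho$ is uniformly continuous on $B_\sa\times\P(B)$ with a product metric.
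\end{theorem}

Neither exponent can be increased, even for completely positive maps on $M_2(\C)$; see Examples \ref{ex:offset} and \ref{ex:covariance}.

The second bound in \eqref{eq:Mai} was first obtained by Banna and Mai \cite[Theorem 3.5]{BM2021} for centered semicircular elements, by the Lindeberg method. The only proof of the general case known to us is that of \cite{Mai2022}. It extends $G_\eta$ to a noncommutative function on $2\times2$ matrices in order to estimate its derivative; this is where $2$-positivity enters. It then establishes a Burgers equation along paths of covariance maps and integrates it. The outcome is an $L^1$-bound for the difference of the Cauchy transforms on horizontal lines, which is inserted into a smoothing inequality.

Our proof needs no amplification, no path of data pairs, no derivative of $G_\eta$ and no $L^1$-bound. The Schwarz lemma compares two solutions of \eqref{eq:Dyson} directly, at a single point (Proposition \ref{prop:comparison}). A contour integral shows that such a pointwise comparison already controls the L\'evy distance (Lemma \ref{lem:Levy}). Beyond textbook facts, we import only the solvability of \eqref{eq:Dyson} by iteration \cite{HRFS2007}, on which the definition of $\mu_\rho$ rests.

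Both steps have antecedents. Absorbing an error in \eqref{eq:Dyson} into the argument $b$ is a device of Haagerup and Thorbj{\o}rnsen \cite[Proposition 5.6]{HT2005}; see also \cite[Remark 2.2]{HRFS2007} and \cite[Propositions 4.1 and 4.2]{Mai2022}. The contraction of invariant metrics by holomorphic maps is used in \cite{HRFS2007} to solve the equation, and by Latourelle-Vigeant and Paquette \cite{LVP2023} to prove stability of a regularized version of it. G\"otze and Tikhomirov \cite{GT2003} deform contours to bound the Kolmogorov distance by Cauchy transforms. The use of a polynomial weight which vanishes at the ends of a circular arc is familiar from Newman's proof of the prime number theorem \cite{New1980}.

Although we do not need them, the two other main results of \cite{Mai2022}, Theorems 1.2 and 1.3 there, follow quickly from the same comparison, again for all positive maps. They are contained in the next theorem, where $H_\gamma:=\{b\in B\mid\Im(b)\geq\gamma\1\}$ and $D$ is the Fr\'echet derivative.

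\begin{theorem}\label{thm:Burgers}
Let $\gamma>0$.
\begin{enumerate}
\item For all $\eta_0,\eta_1\in\P(B)$ and $a_0,a_1\in H_\gamma$,
\begin{align}
\|G_{\eta_1}(a_1)-G_{\eta_0}(a_0)\|&\leq\frac{4}{\gamma^2}\|a_1-a_0\|+\frac{4}{\gamma^3}\|\eta_1-\eta_0\|,\label{eq:Lip}\\
\|(DG_{\eta_1})(a_1)-(DG_{\eta_0})(a_0)\|&\leq\frac{32}{\gamma^3}\|a_1-a_0\|+\frac{64}{\gamma^4}\|\eta_1-\eta_0\|.\label{eq:LipD}
\end{align}
\item Let $(\eta_t)_{t\in[0,T]}$ be a $C^1$-path in $\P(B)$ and put $G_t:=G_{\eta_t}$. Then $t\mapsto G_t(b)$ is differentiable at every point, uniformly in $b\in H_\gamma$, with
\begin{equation}\label{eq:Burgers}
\dot G_t(b)=-(DG_t)(b)\big(\dot\eta_t(G_t(b))\big).
\end{equation}
The function $\dot G$ is continuous on $[0,T]\times\bH^+(B)$ and holomorphic in $b$.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} contains the scalar part of the argument and Section \ref{sec:Dyson} the operator-valued part. Section \ref{sec:Hoelder} combines them to prove Theorem \ref{thm:main} and gives the two examples. Theorem \ref{thm:Burgers} is proved in Section \ref{sec:Burgers}.

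\section{Preliminaries}\label{sec:prelim}

\subsection{The Schwarz lemma}

Let $\C^\pm$ be the open upper and lower half-planes. If $f$ is holomorphic on the disc $|\zeta|<R$ with values in $\C^-$, then $(f-f(0))/(f-\overline{f(0)})$ takes values in the unit disc and vanishes at $0$. The Schwarz lemma thus gives
\begin{equation}\label{eq:Schwarz}
|f(\zeta)-f(0)|\leq\frac{|\zeta|}{R}\,\big|f(\zeta)-\overline{f(0)}\big|\qquad\text{for }|\zeta|<R.
\end{equation}

\subsection{Cauchy transforms and the L\'evy distance}

A Borel probability measure $\mu\in\Prob(\R)$ has the distribution function $\F_\mu(x):=\mu((-\infty,x])$ and the Cauchy transform $\G_\mu(z):=\int_\R(z-t)^{-1}\,d\mu(t)$, $z\in\C^+$. The \emph{L\'evy distance} $L(\mu,\nu)$ is the infimum of all $\ell>0$ such that
\begin{equation}\label{eq:Levy}
\F_\mu(x)-\F_\nu(x+\ell)\leq\ell\quad\text{and}\quad\F_\nu(x)-\F_\mu(x+\ell)\leq\ell\qquad\text{for all }x\in\R.
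\end{equation}
Note that $L\leq1$.

\begin{lemma}\label{lem:Levy}
Let $\mu,\nu\in\Prob(\R)$, $k\in\{1,2\}$ and $\theta\geq0$. Suppose that
$$|\G_\mu(z)-\G_\nu(z)|\leq\frac{\theta}{\Im(z)^{k+1}}\qquad\text{for all }z\in\C^+.$$
Then $L(\mu,\nu)^{k+1}\leq C_k\theta$, where $C_1:=3$ and $C_2:=15/2$.
\end{lemma}

\begin{proof}
By hypothesis, $\Lambda(z):=i\int_0^\infty(\G_\mu-\G_\nu)(z+iv)\,dv$ converges locally uniformly on $\C^+$. So $\Lambda$ is holomorphic, and $|\Lambda(z)|\leq\theta/(k\Im(z)^k)$.

Take arguments in $(0,\pi)$. For $t\in\R$, the function $v\mapsto\arg(z+iv-t)$ has derivative $\Im\frac{i}{z+iv-t}$ and tends to $\pi/2$ as $v\to\infty$. Since $\mu-\nu$ has total mass zero, integrating over $v\in[0,V]$ and letting $V\to\infty$ gives
$$\Im\Lambda(z)=\int_\R\big(\pi-\arg(z-t)\big)\,d(\mu-\nu)(t).$$
Hence $|\Im\Lambda|\leq\pi$, and $\Im\Lambda(s+i\epsilon)\to\pi(\F_\mu-\F_\nu)(s)$ as $\epsilon\searrow0$ whenever $s\in\R$ is not an atom of $\mu$ or $\nu$.

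Let $p(\zeta):=\kappa_k\zeta^k(1-\zeta)^k$ with $\kappa_1:=6$ and $\kappa_2:=30$, so that $p$ is a probability density on $[0,1]$. Let $\Gamma$ be the upper semicircle from $0$ to $1$. It has length $\pi/2$, and on it $|\zeta(1-\zeta)|=\Im(\zeta)$. Thus the decay of $p$ along $\Gamma$ cancels the growth of $\Lambda$: for $x\in\R$ and $\ell,\epsilon>0$, Cauchy's theorem yields
$$\Big|\int_0^1p(s)\Lambda(x+\ell s+i\epsilon)\,ds\Big|
=\Big|\int_\Gamma p(\zeta)\Lambda(x+\ell\zeta+i\epsilon)\,d\zeta\Big|
\leq\frac\pi2\cdot\frac{\kappa_k\theta}{k\ell^k}=\frac{\pi C_k\theta}{\ell^k}.$$
Take imaginary parts and let $\epsilon\searrow0$, using dominated convergence. As distribution functions are nondecreasing, we get
$$\F_\mu(x)-\F_\nu(x+\ell)\leq\int_0^1p(s)\,(\F_\mu-\F_\nu)(x+\ell s)\,ds\leq\frac{C_k\theta}{\ell^k}.$$
The same holds with $\mu$ and $\nu$ exchanged. So \eqref{eq:Levy} is satisfied as soon as $\ell^{k+1}>C_k\theta$.
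\end{proof}

\section{The Dyson equation for positive maps}\label{sec:Dyson}

\subsection{Solutions and densities of states}

We use the following result of Helton, Rashidi Far and Speicher.

\begin{theorem}[{\cite[Theorem 2.1 and Proposition 3.2]{HRFS2007}}]\label{thm:HRFS}
Let $\eta\in\P(B)$, $\gamma>0$ and $b\in H_\gamma$. The map $w\mapsto(b-\eta(w))^{-1}$ sends $\bH^-(B)$ into itself, and its values have norm at most $1/\gamma$. It has exactly one fixed point $G_\eta(b)\in\bH^-(B)$, and its iterates converge to $G_\eta(b)$ from every starting point.
\end{theorem}

The fixed points are precisely the solutions of \eqref{eq:Dyson} in $\bH^-(B)$. (The variables of \cite{HRFS2007} are $V=-ib$ and $W=iw$. Strict positivity is assumed there, but affine maps are allowed, so one may use $V-\delta\1$ and $\eta(\cdot)+\delta\1$ with $\delta>0$ arbitrarily small.)

As observed in \cite[Section 3.1]{Mai2022}, it follows that $G_\eta$ is holomorphic. Indeed, the iterates started at $-i\1$ are holomorphic functions of $b$, and they are bounded by $1/\gamma$ on $H_\gamma$. By Vitali's theorem,
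\begin{equation}\label{eq:holomorphic}
\zeta\mapsto\psi\big(G_\eta(a+\zeta h)\big)\quad\text{is holomorphic on }\{\zeta\in\C\mid a+\zeta h\in\bH^+(B)\}
\end{equation}
for all $a,h\in B$ and every bounded linear functional $\psi$ on $B$.

In particular, the right-hand side of \eqref{eq:dos} is a holomorphic map $\G\colon\C^+\to\C^-$. For $w=G_\eta(iy\1-b_0)$ we have $iyw=\1+(b_0+\eta(w))w$ and $\|w\|\leq1/y$, so $iy\G(iy)\to1$ as $y\to\infty$. These properties characterize Cauchy transforms of probability measures \cite[Lemma 2]{GH2003}, so $\mu_\rho$ is well defined.

\subsection{Comparison of two solutions}

\begin{proposition}\label{prop:comparison}
Let $\gamma>0$, $a_0,a_1\in H_\gamma$ and $\eta_0,\eta_1\in\P(B)$. Every state $\phi$ on $B$ satisfies
$$\big|\phi(G_{\eta_1}(a_1))-\phi(G_{\eta_0}(a_0))\big|\leq\frac{2}{\gamma^2}\|a_1-a_0\|+\frac{2}{\gamma^3}\|\eta_1-\eta_0\|.$$
\end{proposition}

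\begin{proof}
Put $w_j:=G_{\eta_j}(a_j)$ and $h:=a_1-a_0-(\eta_1-\eta_0)(w_1)$. Since $\|w_j\|\leq1/\gamma$, it suffices to prove
$$|\phi(w_1)-\phi(w_0)|\leq\frac{\|h\|}{\gamma}\cdot\frac2\gamma.$$
This is trivial if $\|h\|\geq\gamma$, so let $\|h\|<\gamma$. Then $a_0+h\in\bH^+(B)$ and $a_0+h-\eta_0(w_1)=a_1-\eta_1(w_1)=w_1^{-1}$. By uniqueness of the fixed point,
\begin{equation}\label{eq:shift}
w_1=G_{\eta_0}(a_0+h).
\end{equation}
We may thus assume $h\neq0$. By \eqref{eq:holomorphic}, $f(\zeta):=\phi(G_{\eta_0}(a_0+\zeta h))$ maps the disc $|\zeta|<\gamma/\|h\|$ holomorphically into $\C^-$. Its values $f(0)=\phi(w_0)$ and $f(1)=\phi(w_1)$ have modulus at most $1/\gamma$, so the claim is \eqref{eq:Schwarz} at $\zeta=1$.
\end{proof}

\section{H\"older bounds for the density of states}\label{sec:Hoelder}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_j=(b_{0,j},\eta_j)$, $j=0,1$, be data pairs and let $z\in\C^+$. Proposition \ref{prop:comparison} with $a_j=z\1-b_{0,j}$ and $\gamma=\Im(z)$ gives
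$$\big|\G_{\mu_{\rho_1}}(z)-\G_{\mu_{\rho_0}}(z)\big|\leq\frac{2\|b_{0,1}-b_{0,0}\|}{\Im(z)^2}+\frac{2\|\eta_1-\eta_0\|}{\Im(z)^3}.$$
If $\eta_0=\eta_1$, Lemma \ref{lem:Levy} with $k=1$ yields (i). If $b_{0,0}=b_{0,1}$, the same lemma with $k=2$ yields (ii).

Since $L\leq1$, we have $L^3\leq L^2$ and $L^5\leq L^3$. Hence (i) and (ii) imply \eqref{eq:Mai}, because $c_1^3=27/\pi>6$ and $c_2^5=3125/(16\pi^2)>15$. Uniform continuity follows from the triangle inequality, by changing one component of the data pair at a time.
\end{proof}

The next two examples show that no bound with a larger exponent holds uniformly in the other component of the data pair. In both, $B=M_2(\C)$, $\phi(b)=b_{11}$ and $0<t<1$, and all covariance maps are completely positive.

\begin{example}\label{ex:offset}
Let $\eta=0$ and
$$b_\pm:=\frac t2\begin{bmatrix}\pm t&\sqrt{1-t^2}\\ \sqrt{1-t^2}&\mp t\end{bmatrix},\qquad\text{so that}\quad\|b_+-b_-\|=t^2.$$
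Then $\mu_\pm:=\mu_{(b_\pm,0)}$ is the spectral distribution of $b_\pm$ in the state $\phi$. From $b_\pm^2=\frac{t^2}{4}\1$ and $\phi(b_\pm)=\pm\frac{t^2}{2}$ we find $\mu_\pm=\frac{1\mp t}{2}\delta_{-t/2}+\frac{1\pm t}{2}\delta_{t/2}$. Thus $\F_{\mu_-}(-\frac t2)-\F_{\mu_+}(-\frac t2+\ell)=t$ for $0<\ell<t$, and therefore
$$L(\mu_+,\mu_-)\geq t=\|b_+-b_-\|^{1/2}.$$
\end{example}

\begin{example}\label{ex:covariance}
With the matrix units $e_{ij}$, let $b_0:=(t-t^2)e_{22}$, $\eta_0:=0$ and $\eta_1(b):=t^3e_{12}\,b\,e_{21}$, so that $\|\eta_1-\eta_0\|=t^3$. Put $\mu_j:=\mu_{(b_0,\eta_j)}$. Then $\mu_0=\delta_0$. The solution $G_{\eta_1}(z\1-b_0)$ is diagonal, with second entry $(z-t+t^2)^{-1}$ and first entry
$$\Big(z-\frac{t^3}{z-t+t^2}\Big)^{-1}=\frac{z-t+t^2}{(z+t^2)(z-t)}.$$
Hence $\mu_1=\frac1{1+t}\delta_{-t^2}+\frac t{1+t}\delta_t$. Thus $\F_{\mu_0}(0)-\F_{\mu_1}(\ell)=\frac t{1+t}$ for $0<\ell<t$, and therefore
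$$L(\mu_1,\mu_0)\geq\frac t{1+t}\geq\frac12\|\eta_1-\eta_0\|^{1/3}.$$
\end{example}

\section{The Burgers equation for paths of positive maps}\label{sec:Burgers}

The function $G_\eta$ is locally bounded and satisfies \eqref{eq:holomorphic}. It is therefore Fr\'echet holomorphic, by \cite[Theorems 3.10.1 and 3.17.1]{HP1957}.

\begin{proof}[Proof of Theorem \ref{thm:Burgers}]
(i) Every $w\in B$ satisfies $\|w\|\leq\|\Re(w)\|+\|\Im(w)\|\leq2\sup_\phi|\phi(w)|$, the supremum being over all states. So \eqref{eq:Lip} follows from Proposition \ref{prop:comparison}. Applied with $\gamma/2$, it bounds the holomorphic function $u\mapsto G_{\eta_1}(a_1+u)-G_{\eta_0}(a_0+u)$ on the ball $\|u\|<\gamma/2$ by
$$\frac{16}{\gamma^2}\|a_1-a_0\|+\frac{32}{\gamma^3}\|\eta_1-\eta_0\|.$$
Cauchy's estimate for the derivative at $u=0$ gives \eqref{eq:LipD}.

(ii) Fix $t_0\in[0,T]$. All error terms below are uniform in $b\in H_\gamma$. By \eqref{eq:Lip} and $\|G_t(b)\|\leq1/\gamma$,
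$$h_t:=-(\eta_t-\eta_{t_0})(G_t(b))=-(t-t_0)\,\dot\eta_{t_0}(G_{t_0}(b))+o(|t-t_0|).$$
For $t$ near $t_0$ we have $\|h_t\|\leq\gamma/2$. Then \eqref{eq:shift}, together with \eqref{eq:LipD} on $H_{\gamma/2}$, gives
$$G_t(b)=G_{t_0}(b+h_t)=G_{t_0}(b)+(DG_{t_0})(b)h_t+O(\|h_t\|^2).$$
Since $DG_{t_0}$ is bounded on $H_\gamma$ by \eqref{eq:Lip}, this proves uniform differentiability and \eqref{eq:Burgers}. The right-hand side of \eqref{eq:Burgers} is jointly continuous by (i). Finally, $\dot G_t$ is holomorphic, being a locally uniform limit of holomorphic difference quotients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK2020} J.~Alt, L.~Erd\H{o}s, and T.~Kr\"uger, The Dyson equation with linear self-energy: spectral bands, edges and cusps, \emph{Doc. Math.} 25 (2020), 1421--1539.

\bibitem{BM2021} M.~Banna and T.~Mai, Berry--Esseen bounds for the multivariate $\mathcal B$-free CLT and operator-valued matrices, arXiv:2105.02044.

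\bibitem{GH2003} J.~S. Geronimo and T.~P. Hill, Necessary and sufficient condition that the limit of Stieltjes transforms is a Stieltjes transform, \emph{J. Approx. Theory} 121 (2003), 54--60.

\bibitem{GT2003} F.~G\"otze and A.~Tikhomirov, Rate of convergence to the semi-circular law, \emph{Probab. Theory Related Fields} 127 (2003), 228--276.

\bibitem{HT2005} U.~Haagerup and S.~Thorbj{\o}rnsen, A new application of random matrices: $\operatorname{Ext}(C^\ast_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{HRFS2007} J.~W. Helton, R.~Rashidi Far, and R.~Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, \emph{Int. Math. Res. Not.} (2007), Art. ID rnm086; arXiv:math/0703510.

\bibitem{HP1957} E.~Hille and R.~S. Phillips, \emph{Functional Analysis and Semi-Groups}, revised edition, Amer. Math. Soc., 1957.

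\bibitem{LVP2023} H.~Latourelle-Vigeant and E.~Paquette, Dyson equation for correlated linearizations and test error of random features regression, arXiv:2312.09194.

\bibitem{Mai2022} T.~Mai, The Dyson equation for $2$-positive maps and H\"older bounds for the L\'evy distance of densities of states, arXiv:2210.04743.

\bibitem{New1980} D.~J. Newman, Simple analytic proof of the prime number theorem, \emph{Amer. Math. Monthly} 87 (1980), 693--696.

\bibitem{Shl1996} D.~Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, \emph{Int. Math. Res. Not.} (1996), no.~20, 1013--1025.

\end{thebibliography}

\end{document}
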